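# Collisions of several walkers in correlated recurrent random environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take $d$ independent walkers on $\mathbb Z$, of which $m$ are simple symmetric random walks and the others are Sinai walks. The environments at a given site may depend on one another in any way, and ellipticity is replaced by a finite variance. We attach an exponent $\gamma\ge0$ to the covariance matrix of the potentials. The product of the walks is recurrent if and only if $\gamma<1-m/2$, or there are just two walkers and their potentials are opposite. We also determine when the walkers meet infinitely often; for this, one implication in the critical case $\gamma=1-m/2>0$ uses a moment of order $2+\delta$. These results contain the classification of Devulder, Gantert and Pène for identical or independent elliptic environments. The finite variance cannot be replaced by a moment of lower order.

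## 1. Introduction and statement of the main results

A product of $d$ simple symmetric random walks (SRW) on $\mathbb Z$ is recurrent exactly when $d\le2$, by Pólya [P]. These walks meet infinitely often exactly when $d\le3$, by Dvoretzky and Erdős [DE]. The answers change for Sinai walks [Si], that is, for recurrent random walks in random environment (RWRE). Any number of them form a recurrent product, whether their environments are independent [Z] or identical [GKP].

Devulder, Gantert and Pène [DGP1] treated $m$ SRW together with $r\ge1$ Sinai walks. They assumed uniform ellipticity, and that the environments are copies of a number of independent ones. They proved that the product is recurrent if and only if $m\le1$. In the transient case, they proved that the walkers meet infinitely often if and only if $m=2$ and there is a single environment. Later work concerns transient environments [DGP2, D2], the annealed local limit theorem [D1] and products of diffusions in random media [KK]. To our knowledge, the two hypotheses of [DGP1] have not been relaxed in this classification. We remove both.

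Let $d\ge2$, and let $\omega_x=(\omega_x^{(1)},\dots,\omega_x^{(d)})\in(0,1)^d$, $x\in\mathbb Z$, be i.i.d. vectors under a probability $\mathsf P$. Put $\xi_j(x)=\log\big((1-\omega^{(j)}_x)/\omega^{(j)}_x\big)$ and $\xi(x)=(\xi_j(x))_{j\le d}$. With $|\cdot|$ the $\ell^1$ norm, our standing assumption is
$$\mathsf E[\xi(0)]=0,\qquad \mathsf E\big[|\xi(0)|^2\big]<\infty. \tag{1}$$
Under the *quenched law* $P^y_\omega$, the walkers $Z^{(1)},\dots,Z^{(d)}$ are independent and start from $y\in\mathcal D:=(2\mathbb Z)^d\cup(2\mathbb Z+1)^d$. From a site $x$, the walker $Z^{(j)}$ steps to the right with probability $\omega_x^{(j)}$, and to the left otherwise. We write $P_\omega=P^0_\omega$, and $\mathbb P=\int P_\omega\,\mathsf P(\mathrm d\omega)$ is the *annealed law*. Set
$$Y_n=(Z_n^{(1)},\dots,Z^{(d)}_n),\qquad A_n=\{Z^{(1)}_n=\dots=Z^{(d)}_n\}.$$

The *potential* $V_j$ is defined by $V_j(0)=0$, $V_j(x)-V_j(x-1)=\xi_j(x)$, and linear interpolation. Linear relations between potentials are meant almost surely. If $V_j=0$, then $Z^{(j)}$ is a SRW. Otherwise we call it a Sinai walk; it is recurrent [So]. Let $m$ be the number of SRW, $\mathcal R$ the set of indices of the Sinai walks, and $r=|\mathcal R|$.

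A *path* is an unbounded, continuous, piecewise linear function $f:[0,\infty)\to\mathbb R$ with $f(0)=0$. For $t>0$, let
$$\sigma(f,t)=\inf\Big\{u:\ \max_{[0,u]}f-\min_{[0,u]}f=t\Big\},\qquad K(f,t)=-\min_{[0,\sigma(f,t)]}f .$$
Let $\mathcal H\subset\mathbb R^{\mathcal R}$ be the range of the covariance matrix of $(\xi_j(0))_{j\in\mathcal R}$. We define
$$\gamma=\inf\Big\{\sum_{j\in\mathcal R}K(f_j,1):\ (f_j)_{j\in\mathcal R}\text{ are paths, and }(f_j(u))_{j\in\mathcal R}\in\mathcal H\text{ for all }u\Big\}, \tag{2}$$
with $\gamma=0$ if $r=0$. This is a finite-dimensional problem, since joining by segments the at most $2r$ points where the relevant extrema are attained does not increase the sum.

Our first result decides recurrence.

**Theorem 1.1.** *Assume (1). If $\gamma<1-m/2$, or if $d=2$ and $V_1+V_2=0$, then $Y$ is recurrent for almost every $\omega$. In all other cases, $Y$ is transient for almost every $\omega$.*

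We call the potentials *balanced* if, after relabelling, $V_1+V_2=0$ and one of the following holds:

- $d=2$;
- there is a potential $U\neq0$ such that $V_j=\lambda_jU$ with $\lambda_j\ge1$ for all $j\ge3$, and $V_1$ is not of the form $\lambda U$ with $|\lambda|>1$.

The case $V_1=V_2=0$ is allowed.

**Theorem 1.2.** *Assume (1) and $r\ge1$.*

*(i) If $\gamma<1-m/2$, or if the potentials are balanced, then $P_\omega[A_n\text{ infinitely often}]=1$ for almost every $\omega$.*

*(ii) Suppose that neither condition holds. If $\gamma=1-m/2>0$, suppose also that $\mathsf E[|\xi(0)|^{2+\delta}]<\infty$ for some $\delta>0$. Then $P_\omega[A_n\text{ infinitely often}]=0$ for almost every $\omega$.*

We do not know whether the extra moment in (ii) is needed. It is used only in Section 4.3.

Here are some consequences.

- If $\mathcal H$ contains a vector with positive coordinates, then $\gamma=0$. This covers every invertible covariance matrix, as well as the setting of [DGP1]. So Theorems 1.1 and 1.2 of [DGP1] hold under (1) alone.
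- Two SRW and any number $r\ge1$ of Sinai walks meet infinitely often if and only if the Sinai potentials are positive multiples of each other. Any correlation smaller than $1$ gives finitely many meetings.
- Since $K(f,1)+K(-f,1)=1$, we have $\gamma=\min(k,k')$ for $k$ walkers in a potential $V\ne0$ and $k'$ walkers in $-V$. So the product for $(V,-V)$ is recurrent. The product for $(V,V,-V)$ is transient, with infinitely many meetings. For $(V,V,-V,-V)$ there are only finitely many meetings.
- For $(V,-V,U)$, with $U\ne0$ not proportional to $V$, the product is transient but the walkers meet infinitely often.

The order of the moment in (1) cannot be lowered.

**Proposition 1.3.** *For every $p\in(1,2)$, there are $r$ independent i.i.d. environments, with $\xi_j(0)$ centered and in $L^p$, such that the product of the $r$ corresponding recurrent walks and one SRW is almost surely transient.*

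The theorems rest on the next two propositions. The first replaces the annealed estimate of [DGP1] by a quenched one.

**Proposition 1.4.** *Under the hypotheses of Theorem 1.2 (ii), $\sum_nP_\omega[A_n]<\infty$ for almost every $\omega$.*

**Proposition 1.5.** *Let $r\ge1$ and let the potentials be balanced, so that $m\in\{0,2\}$. There are $c>0$ and sets of environments $\Delta_T$, $T\in\mathbb N$, with $\liminf_T\mathsf P[\Delta_T]>0$, such that for $\omega\in\Delta_T$ and $y\in\mathcal D\cap[-T^2/2,T^2/2]^d$,*
$$P^y_\omega\Big[\bigcup_{e^T\le n\le e^{3T}}A_n\Big]\ge\frac{c}{(\log T)^{1-m/2}} .$$
*If $d=2$, then also $\sum_{n\ge e^T}P_\omega[Y_n=0]\ge c$ on $\Delta_T$.*

Section 2 collects estimates for one walker. Section 3 proves the theorems from these two propositions, and also proves Proposition 1.3. Sections 4 and 5 prove Propositions 1.4 and 1.5. Positive constants $c,C$ may change from line to line, and "$T$ dyadic" means $T\in\{2^k:k\in\mathbb N\}$. We write
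$$\beta=1-m/2 .$$

## 2. Estimates for a single RWRE

### 2.1. Transition probabilities

We fix one walker $Z$, with potential $V$, transition probabilities $p_n(x,y)$ and hitting times $\tau(x)=\inf\{n\ge0:Z_n=x\}$. Its reversible measure and its resistances are
$$\mu(x)=e^{-V(x)}+e^{-V(x-1)},\qquad R(x,y)=R(y,x)=\sum_{x\le v<y}e^{V(v)}\quad(x\le y).$$
We use the following standard facts on networks. For $a<x<b$,
$$P^x_\omega[\tau(b)<\tau(a)]=\frac{R(a,x)}{R(a,b)},\qquad E^x_\omega[\tau(a)\wedge\tau(b)]\le\sum_{a<v<b}\mu(v)\min\big(R(a,v),R(v,b)\big). \tag{3}$$
For $x\ne y$,
$$p_n(x,y)\le\frac{\mu(y)}{\mu(x)},\qquad P^x_\omega[\tau(y)\le n]\le\frac n{\mu(x)R(x,y)} . \tag{4}$$
If $Z$ starts from a site $x'$ between $x$ and $y$, its mean number of visits to $x$ before $\tau(y)$ is $\mu(x)R(x',y)$. Finally, $p_{2n}(x,x)$ is nonincreasing in $n$, and the same holds for the walk killed at a site.

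The first bound below is a form of the resistance and volume estimate of [BCK]. The last one follows the method of [GKP].

**Lemma 2.1.** *Let $G_n(x)=\sum_{l\le n}p_l(x,x)$, and let $[x,y]$ be the set of sites between $x$ and $y$. For $n\ge1$,*
$$G_n(x)\le\mu(x)\Big(R(x,y)+\frac{2n}{\mu([x,y])}\Big),\qquad p_n(0,x)\le\frac{4(1+|x|)}n\,G_n(x). \tag{5}$$
*If $I$ is a finite set containing $z$, and $n\equiv y-x \pmod 2$, then*
$$p_n(x,y)\ge\frac{\mu(y)}{\mu(I)}\,P^x_\omega[\tau(z)\le n/2]\,P^y_\omega[\tau(z)\le n/2]\,P^z_\omega[Z_0,\dots,Z_n\in I]^2 . \tag{6}$$

*Proof.* For $z\in[x,y]$, the Markov property at $\tau(z)$ and reversibility give
$$G_n(x)\le\mu(x)R(x,y)+\frac{\mu(x)}{\mu(z)}\sum_{l\le n}p_l(x,z).$$
Averaging over $z$ with weights $\mu(z)$ gives the first bound.

For the second, let $x\ge0$; the other case is symmetric. Then $\tau(x)$ is the sum of the independent passage times $T_v$ from $v$ to $v+1$, for $0\le v<x$. The probability that $T_v=2k+1$ is a constant times the return probability at time $2k$ of the walk killed at $v+1$. It is therefore nonincreasing in $k$, whence $lP_\omega[T_v=l]\le2$ for all $l$. Conditioning on the other passage times, we get
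$$lP_\omega[\tau(x)=l]=\sum_vE_\omega[T_v;\tau(x)=l]\le2x.$$
Now write $p_n(0,x)=\sum_lP_\omega[\tau(x)=l]\,p_{n-l}(x,x)$. The terms with $l>n/2$ contribute at most $4xG_n(x)/n$. In the other terms, $p_{n-l}(x,x)\le4G_n(x)/n$ by monotonicity.

For (6), decompose at $\tau(z)$, reverse time, and decompose at $\tau(z)$ again:
$$p_n(x,y)=\frac{\mu(y)}{\mu(z)}\sum_{k+l\le n}P_\omega^x[\tau(z)=k]\,P_\omega^y[\tau(z)=l]\,p_{n-k-l}(z,z).$$
Only even values $2i$ of $n-k-l$ occur. By the Cauchy–Schwarz inequality,
$$\frac{p_{2i}(z,z)}{\mu(z)}=\sum_v\frac{p_i(z,v)^2}{\mu(v)}\ge \frac{P^z_\omega[Z_i\in I]^2}{\mu(I)}.\qquad\square$$

### 2.2. The potential

Now let $V\ne0$. The potential to the right and to the left of a site $x$ is described by the paths
$$f^+_x(u)=V(x+u)-V(x),\qquad f^-_x(u)=V(x-1-u)-V(x-1).$$
These two paths and $\xi(x)$ are independent. We write $K^\pm(x,t)=K(f_x^\pm,t)$.

Let $\theta^\pm(h)$ be the first integer $u$ such that $f_0^\pm(u)\ge\min_{[0,u]}f_0^\pm+h$, and let $I(h)=[-\theta^-(h),\theta^+(h)]$. For $h\ge1$,
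$$P_\omega[Z\text{ leaves }I(h)\text{ by time }n]\le2ne^{-h},\qquad \mathsf P[\theta^\pm(h)>kh^2]\le Ce^{-ck}. \tag{7}$$
The first bound is (4), applied from the minimum on each side. The second follows from the central limit theorem, applied on consecutive intervals of length $\lceil h^2\rceil$.

For a random walk $X$ started at $0$, let $\mathcal E(X;h,T)$ be the event that it reaches $[T,\infty)$ before $(-\infty,-h)$. A site $x$ is an *$(h,T)$-bottom* of $V$ if this event holds for both walks $V(x\pm\cdot)-V(x)$.

Part (ii) of the next lemma is a discrete counterpart of the absence of two-sided cone points of angle less than $\pi$ for Brownian motion; see [E, AE]. We prove it by the classical method of Lyapunov functions in a wedge [MPW].

**Lemma 2.2.** *Let $(X_1,X_2)$ be a centered planar random walk with finite variance and nonzero coordinates.*

*(i) $\mathsf P[\mathcal E(X_1;h,T)]\le C(1+h)/T$ for $h\ge0$.*

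*(ii) If $X_2$ is not a positive multiple of $X_1$, there is $\alpha>1$ such that $\mathsf P[\mathcal E(X_1;h,T)\cap\mathcal E(X_2;h,T)]\le C(h/T)^\alpha$ for $h\ge1$.*

*Proof.* (i) The descending ladder heights have finite mean. By Wald's identity, the first value of $X_1$ below $-h$ therefore has mean at least $-C(1+h)$. Optional stopping at the exit time of $[-h,T)$ gives the bound.

(ii) On this event, the walk reaches distance $T$ from the origin without leaving the quadrant $[-h,\infty)^2$. If $X_2$ is a negative multiple of $X_1$, this is impossible for $T>Ch$.

Otherwise, a linear map sends the covariance matrix to the identity and $[0,\infty)^2$ to a wedge $\{|\arg v|\le\vartheta/2\}$ with $\vartheta<\pi$. Choose $1<\alpha<q<\min(2,\pi/\vartheta)$. Let $\psi(v)=|v|_2^\alpha\, g(\arg v)$, where $g$ is positive, periodic, $C^2$, and equal to $\cos(q\,\cdot)$ near $[-\vartheta/2,\vartheta/2]$. In the wedge,
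$$\Delta\psi(v)=(\alpha^2-q^2)\psi(v)/|v|_2^2\le-c|v|_2^{\alpha-2}.$$
By homogeneity, and since $\alpha<2$, the remainder in the second order Taylor expansion of $\psi(v+\zeta)$ is at most $|v|_2^{\alpha-2}|\zeta|_2^2\,\varpi(|\zeta|_2/|v|_2)$. Here $\varpi$ is bounded and tends to $0$ at $0$. By dominated convergence, $\psi$ is superharmonic for the walk at all points of the wedge far enough from the origin.

Start the walk from the image of $(h+C,h+C)$, and stop it when it leaves the image of $[C,\infty)^2$. Applying $\psi$ gives a nonnegative supermartingale with initial value $O(h^\alpha)$. Since $\psi(v)\ge c|v|_2^\alpha$, the maximal inequality concludes the proof. $\square$

A path $f$ *rises at $t$* if it is at its running maximum at time $\sigma(f,t)$; otherwise it *falls at $t$*. The function $K(f,\cdot)$ is continuous and piecewise linear. Its left derivative at $t$ is $0$ in the first case and $1$ in the second.

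A *floor* of $f$ at scale $T$ is a number $a$ such that $a=\min_{[0,v]}f$ and $f(v)\ge a+T/2$ for some $v$. Thus $-K(f,t)$ is a floor whenever $f$ rises at $t\ge T/2$. We say that $V$ has an *$h$-tie* at scale $T$ if $f_0^+$ and $f_0^-$ have floors $a^+\ge-2T$ and $a^-$ with $|a^+-a^-|\le h$.

**Lemma 2.3.** *For $1\le h\le T$, an $h$-tie at scale $T$ has probability at most $Ch/T$.*

*Proof.* We may assume that $h\le T/8$. Both floors lie in one of $O(T/h)$ intervals $[a,a+2h]$, with $a\in h\mathbb Z$. Suppose that $f_0^\pm$ has a floor in such an interval. After its first visit to $(-\infty,a+2h]$ at an integer time, it must reach $a+T/2$ before going below $a$. This has probability $O(h/T)$ by Lemma 2.2 (i). The two sides are independent, so the total is $O\big((T/h)(h/T)^2\big)$. $\square$

**Lemma 2.4.** *Let $\eta\in(0,1)$. Almost surely, the following holds for all large dyadic $T$ and all $|x|\le T^3$. The numbers $\theta^\pm(5T)$ and $\sigma(f_x^\pm,2T)$ are at most $T^{2+\eta}$, and for $t=\log n\in[T,2T]$,*
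$$p_n(0,x)\le T^7e^{-\Psi(x,t)},\qquad\text{where}\quad\Psi(x,t)=\max_\pm\big(K^\pm(x,t)-(\pm\xi(x))_+\big)\ge0 . \tag{8}$$

*Proof.* The first assertion follows from (7), translation invariance and the Borel–Cantelli lemma. Take $y=x+\lceil\sigma(f_x^+,t)\rceil$. Then
$$R(x,y)\le T^3e^{V(x)+t-K^+(x,t)},\qquad \mu([x,y])\ge e^{-V(x)+K^+(x,t)},\qquad \mu(x)e^{V(x)}=1+e^{\xi(x)}.$$
So (5) gives (8) for the sign $+$. For the sign $-$, go to the left and use $\mu(x)e^{V(x-1)}=1+e^{-\xi(x)}$. $\square$

## 3. Direct product of walks

From now on, an index $j$ shows which walker a quantity refers to. We begin with three lemmas.

**Lemma 3.1.** *The recurrence of $Y$ has $\mathsf P$-probability $0$ or $1$, and $\mathbb P[A_n\text{ infinitely often}]\in\{0,1\}$.*

*Proof.* The chain $Y$ is irreducible on $\mathcal D$. Its recurrence is therefore invariant under shifts of $\omega$, and these shifts are ergodic.

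By Orey's theorem [O], the laws at time $n$ of an irreducible aperiodic recurrent chain, started from two different states, merge in total variation. Apply this to each $(Z^{(j)}_{2n})_n$. It follows that $P_\omega^y[A_n\text{ infinitely often}]$ does not depend on $y\in\mathcal D$. By Lévy's zero–one law, it equals $0$ or $1$. It is also invariant under shifts of $\omega$, hence almost surely constant. $\square$

**Lemma 3.2.** *(i) If $\mathcal H$ contains a vector with positive coordinates, then $\gamma=0$.*

*(ii) If one Sinai potential is $-\lambda U$ with $\lambda>0$, and the others are $\lambda_jU$ with $\lambda_j\ge1$, then $\gamma\le\lambda$.*

*In particular, if $r\le2$ and $\gamma\ge1$, there are two Sinai potentials and they are opposite.*

*Proof.* For (i), move linearly along the vector. For (ii), let the path representing $U$ increase from $0$ to $1$ and then decrease forever. $\square$

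**Lemma 3.3.** *Let $m\le1$, $\gamma\ge\beta$ and $0<h\le t/10$. Suppose that*
$$\sum_{j\in\mathcal R}\max_\pm K_j^\pm(x,t)\le\beta t+h. \tag{9}$$
*Then there are $s^+,s^-\in[t-3h,t]$ such that, for each sign, at most $1-m$ of the paths $f^\pm_{j,x}$ fall at $s^\pm$. Moreover, $|K_j^+(x,s^+)-K_j^-(x,s^-)|\le5h$ for all $j\in\mathcal R$.*

*Proof.* The vector $(f_{j,x}^\pm)_{j\in\mathcal R}$ takes its values in $\mathcal H$. By (2) and scaling,
$$\Phi^\pm(s):=\beta s-\sum_jK_j^\pm(x,s)\le0\qquad\text{for all }s>0.$$
By (9), $\Phi^\pm(t)\ge-h$ and $\sum_j|K_j^+(x,t)-K_j^-(x,t)|\le2h$.

If more than $1-m$ paths fell at every $s\in[t-3h,t]$, the slope of $\Phi^\pm$ would be at most $-1/2$ there. This would give $\Phi^\pm(t-3h)>0$, a contradiction. The last assertion follows because $K_j^\pm(x,\cdot)$ is nondecreasing and $1$-Lipschitz. $\square$

**Proof of Theorem 1.1.**

**1.** If $r=0$ or $m\ge3$, the result follows from Pólya's theorem. We now assume that $r\ge1$ and $m\le2$.

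**2.** Suppose that $\gamma<\beta$. Choose $f$ in (2) with $\sum_jK(f_j,1)<\beta$. Let $s$ be the smallest maximizer of $\beta s-\sum_jK(f_j,s)$ on $[0,1]$. The left derivative at $s$ is positive and $\beta\le1$, so every $f_j$ rises at $s$. After rescaling, we may assume that $s=1$.

Fix $\eta>0$ and $u_0>\max_j\sigma(f_j,1)$. Brownian motion in $\mathcal H$ has full support. By Donsker's theorem, the event
$$|V_j(T^2u)-Tf_j(|u|)|\le\eta T\qquad\text{for all }|u|\le u_0\text{ and }j\in\mathcal R$$
has probability bounded below as $T\to\infty$. On this event, the interval $I=I_j((1-3\eta)T)$ satisfies $\mu_j(I)\le CT^2e^{(K(f_j,1)+2\eta)T}$.

Apply (6) with $x=y=z=0$, and (7), to the even $n\le e^{(1-4\eta)T}$. The local limit theorem for the SRW then gives
$$\sum_nP_\omega[Y_n=0]\ge cT^{-2r}\exp\Big(T\Big[(1-4\eta)\beta-\sum_jK(f_j,1)-2r\eta\Big]\Big).$$
For small $\eta$, the right side tends to infinity with $T$. Hence the series diverges with positive probability, and Lemma 3.1 applies.

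**3.** Suppose that $d=2$ and $V_1+V_2=0$. With positive probability, $\Delta_T$ holds for infinitely many $T$. By Proposition 1.5, the tails of $\sum_nP_\omega[Y_n=0]$ then do not tend to $0$. We conclude by Lemma 3.1.

**4.** In the remaining cases, $\gamma\ge\beta$. We claim that, with probability $1-O(T^{-1/2})$, inequality (9) with $x=0$ and $h=\sqrt T$ fails for all $t\in[T,2T]$.

If $m=2$, then (9) forces $K_j^+(0,T)\le\sqrt T$. This has probability $O(T^{-1/2})$ by Lemma 2.2 (i).

If $m=1$, then $r\ge1$; if $m=0$, then $r\ge3$ by Lemma 3.2. In both cases, Lemma 3.3 provides an index $j$ whose two paths both rise. So $V_j$ has a $5h$-tie, and Lemma 2.3 proves the claim.

By the Borel–Cantelli lemma and (8), almost surely for large dyadic $T$,
$$P_\omega[Y_n=0]\le Ce^{|\xi(0)|}\,T^{7r}n^{-1}e^{-\sqrt T}\qquad\text{for }e^T\le n\le e^{2T}.$$
This is summable, so $Y$ is transient. $\square$

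**Proof of Theorem 1.2.** Part (ii) follows from Proposition 1.4 and the Borel–Cantelli lemma.

For (i), Theorem 1.1 leaves only balanced potentials with $d\ge3$. By Lemma 3.1, it suffices to show that infinitely many meetings have positive annealed probability. If $m=2$, Proposition 1.5 shows that a meeting after time $e^T$ has annealed probability bounded below, which is enough.

Let $m=0$. Put $T_k=N^k$ and $n_k=\lfloor e^{\varepsilon T_k}\rfloor$, and consider
$$\mathcal B_k=\Delta_{T_k}\cap\Big\{\max_j|Z^{(j)}_{n_k}|\le T_k^2/2\Big\}.$$
By (7) with $h=2\varepsilon T_k$, we can fix $\varepsilon$ so small that $\liminf_k\mathbb P[\mathcal B_k]>0$. We then fix an integer $N>3/\varepsilon$.

Given $\omega,Y_0,\dots,Y_{n_k}$, Proposition 1.5 shows that a meeting during $(n_k,n_{k+1}]$ has probability at least $c\mathbf 1_{\mathcal B_k}/k$, for large $k$. The sum $\sum_{k\le l}\mathbf 1_{\mathcal B_k}/k$ is at most $1+\log l$, and its mean is at least $c\log l$ for large $l$. It therefore exceeds $(c/2)\log l$ with probability bounded below. Hence $\sum_k\mathbf 1_{\mathcal B_k}/k=\infty$ with positive probability. Lévy's conditional Borel–Cantelli lemma concludes the proof. $\square$

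**Proof of Proposition 1.3.** Fix $a\in(p,2)$. Choose $q>1$ and $\varepsilon\in(0,1)$ with $a-1<(1-\varepsilon)/q$. Then choose $r$ and $\vartheta'$ such that
$$\vartheta:=a-1+(2-a)q^{-r}<\vartheta'<(1-\varepsilon)/q .$$
Let $J_k=\exp(q^k)$, and let the $\chi_k$ be independent Bernoulli variables with means $J_k^{-a}$. For $1\le j\le r$, put
$$\xi_j(0)=\sum_{k\equiv j\ (\mathrm{mod}\ r)}J_k\big(\chi_k-J_k^{-a}\big).$$
These series converge in $L^p$. They are centered and independent, and each walk is recurrent [So].

Let $k\equiv j\pmod r$ and $N_k=\lceil J_k^{a-\varepsilon}\rceil$. With probability $1-O(J_k^{-\varepsilon})$, all the $\chi_l$ with $l\ge k$ vanish at the sites $1,\dots,N_k$. On $[0,N_k]$, the potential $V_j$ then lies below a random walk whose steps have mean $-J_k^{1-a}$ and variance $O(J_{k-r}^{2-a})$. The ratio of this variance to the absolute value of the mean is $O(J_k^\vartheta)$.

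By Kingman's inequality [Ki], the supremum of that walk has expectation at most half this ratio. The inequalities of Markov and Chebyshev and the Borel–Cantelli lemma now give, almost surely for large $k$,
$$\max_{[0,N_k]}V_j\le J_k^{\vartheta'},\qquad V_j(N_k)\le-J_k^{1-\varepsilon}/2 .$$
For $J_{k-1}^{1-\varepsilon}\le2\log n\le J_k^{1-\varepsilon}$, the bounds (5) with $x=0$ and $y=N_k$ yield $p_n^{(j)}(0,0)\le n^{-1+o(1)}$. These ranges cover all large $n$. With the SRW, we obtain $P_\omega[Y_n=0]\le n^{-3/2+o(1)}$. $\square$

## 4. Probability of meeting in unbalanced environments

In this section we prove Proposition 1.4. If $m\ge3$, then $P_\omega[A_n]\le Cn^{-3/2}$, as in [DGP1]. So let $m\le2$.

Let $T$ be dyadic and $t=\log n\in[T,2T]$. Let $I$ be the interval $I_j(5T)$ of one fixed Sinai walker. By (7), meetings outside $I$ at these times contribute at most $2e^{-T}$ to the series.

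Let $\eta>0$ be small and $W=T^{2+\eta}$. By Lemma 2.4, almost surely for large $T$, we have $I\subset[-W,W]$ and
$$P_\omega[Y_n=(x,\dots,x)]\le CT^{7r}n^{\beta-1}\exp\Big(-\sum_{j\in\mathcal R}\Psi_j(x,t)\Big),\qquad x\in I .$$
Call $(x,n)$ *harmless* if $\sum_j\Psi_j(x,t)\ge\beta t+T^\eta$. Harmless pairs contribute $O(T^{7r+4}e^{-T^\eta})$, which is summable over $T$. It remains to control the other pairs.

### 4.1. The case $m=2$

Here $\beta=0$. Since the potentials are not balanced, two Sinai potentials $V_i,V_j$ are not positive multiples of each other. If $(x,n)$ is not harmless, then
$$K^\pm_k(x,T)\le T^\eta+(\pm\xi_k(x))_+\qquad\text{for }k\in\{i,j\}\text{ and both signs}. \tag{10}$$
Note that $K(f,T)\le h<T$ implies $\mathcal E(f;h,T-h)$, and recall that the two sides of $x$ and $\xi(x)$ are independent.

By Lemma 2.2 (ii), the probability that (10) holds and $|\xi(x)|\le T^{3\eta}$ is $O(T^{-2\alpha(1-3\eta)})$.

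For $|\xi(x)|>T^{3\eta}$, we use only $k=i$. One of the two numbers $(\pm\xi_i(x))_+$ vanishes, so Lemma 2.2 (i) bounds the probability by
$$CT^{\eta-2}\,\mathsf E\big[|\xi(0)|;|\xi(0)|>T^{3\eta}\big]\le CT^{-2-2\eta}.$$

For small $\eta$, the sum of these bounds over $|x|\le W$ is $O(T^{-c})$. So, almost surely, all pairs are harmless for large dyadic $T$.

### 4.2. The case $m\le1$ and $\gamma>\beta$

By (2), $\sum_j\Psi_j(x,t)\ge\gamma t-|\xi(x)|$. Let $\varepsilon=(\gamma-\beta)/2$. For each $x$, the event $\{x\in I\}$ is independent of $\xi(x)$. So (7) gives
$$\mathsf P\big[\exists x\in I:\ |\xi(x)|>\varepsilon T\big]\le CT^2\,\mathsf P\big[|\xi(0)|>\varepsilon T\big].$$
By (1), this is summable over dyadic $T$. Again all pairs are eventually harmless.

### 4.3. The critical case $m\le1$ and $\gamma=\beta$

The idea is that a pair which is not harmless forces coincidences between extrema of the potentials. We first exclude all accidental coincidences. The remaining ones come from linear relations between the potentials, which we then identify.

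Choose $\rho>0$ small and then $\eta>0$ much smaller. Set
$$M=\lfloor T^{2-2\rho}\rfloor,\qquad L=T^{1-\rho+\eta},\qquad h=T^{1-20\rho},$$
so that $T^\eta\ll h\ll L\ll T$. A *block* is an interval $[kM,(k+1)M]$, $k\in\mathbb Z$, that meets $[-3W,3W]$.

**Lemma 4.1.** *Almost surely, the following hold for all large dyadic $T$ and all $i,j\in\mathcal R$.*

*(G1) $|\xi(x)|\le h/2$ for $|x|\le3W$, and $V_j$ oscillates by at most $L$ on each block.*

*(G2) Suppose that some block has the blocks $B_1,B_2$ on its left and the blocks $B_3,B_4$ on its right. Then $|\min_{B_3}V_j-\min_{B_1}V_j|>50h$. Moreover, unless $V_i+V_j=0$,*
$$\Big|\Big(\max_{B_3}V_i-\min_{B_1}V_i\Big)-\Big(\max_{B_2}V_j-\min_{B_4}V_j\Big)\Big|>50h .$$

*(G3) No site $|x|\le W$ is a $(3L,T/2)$-bottom of both $V_i$ and $V_j$, unless $V_i$ is a positive multiple of $V_j$.*

*(G4) $V_j$ has no $5L$-tie at scale $T$.*

*Proof.* It suffices to bound each probability of failure by $O(T^{-c})$.

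The Fuk–Nagaev inequality [N] gives
$$\mathsf P\Big[\max_{[0,M]}|V_j|>L/2\Big]\le CML^{-2-\delta}+Ce^{-cL^2/M}.$$
So (G1) fails with probability at most $CWh^{-2-\delta}+CWe^{-cT^{2\eta}}$.

Each expression in (G2) is the increment of $V_j$, respectively of $V_i+V_j$, over the separating block, plus a variable independent of this increment. By the Kolmogorov–Rogozin inequality [Pe], a nondegenerate random walk at time $M$ lies in a given interval of length $100h$ with probability $O(h/\sqrt M)$. So (G2) fails with probability
$$O\big((W/M)^5h/\sqrt M\big)=O(T^{5\eta-9\rho}).$$

Suppose that (G1) holds and (G3) fails. Then an endpoint of some block is a $(4L,T/3)$-bottom of both potentials. By Lemma 2.2 (ii), this has probability
$$O\big((W/M)(L/T)^{2\alpha}\big)=O\big(T^{(1+2\alpha)\eta-2(\alpha-1)\rho}\big).$$

Finally, (G4) fails with probability $O(L/T)$, by Lemma 2.3. $\square$

Fix a large $T$ as in the lemma, and a pair $(x,n)$ that is not harmless. By (G1), inequality (9) holds. Take $s^\pm$ from Lemma 3.3, and write $K_j^\pm=K_j^\pm(x,s^\pm)$.

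On each side of $x$, we look at $V_j$ up to the time $\sigma(f^\pm_{j,x},s^\pm)$. Let $J_j\ni x$ be the resulting interval. Call $j$ *regular* if both its paths rise, and *irregular* otherwise.

**Step 1: regular indices.** Let $j$ be regular. Let $y\ge x$ and $z\le x-1$ be sites where $V_j$ attains its minima on the two parts of $J_j$. By Lemma 3.3 and (G1), $|V_j(y)-V_j(z)|\le6h$.

At both ends of $J_j$, the potential exceeds these values by at least $t-9h$. By (G1), the blocks of $y$ and $z$ thus lie inside $J_j$, and their minima differ by at most $6h$. By (G2), these blocks are equal or adjacent. Hence
$$K_j^\pm\le2L,\qquad\text{and }x\text{ is a }(3L,t-3L)\text{-bottom of }V_j. \tag{11}$$
By (G3), the regular potentials are positive multiples of each other.

If $m=1$, every index is regular. Then (11) contradicts $\sum_jK_j^+\ge\gamma s^+$. So all pairs are harmless, and this case is complete. From now on $m=0$ and $\gamma=1$, and there are at most two irregular indices.

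**Step 2: two irregular indices have opposite potentials.** Let $i\ne j$ be irregular. At most one path falls on each side. We may thus assume that $i$ falls on the right and rises on the left, and that $j$ does the reverse.

Let $y_i$ be a maximizer of $V_i$ on the right part of $J_i$, and $z_i$ a minimizer on the left part. Let $y_j$ be a minimizer of $V_j$ on the right part of $J_j$, and $z_j$ a maximizer on the left part. By Lemma 3.3 and (G1), both $V_i(y_i)-V_i(z_i)$ and $V_j(z_j)-V_j(y_j)$ are within $9h$ of $t$.

As in Step 1, each of these four values is within $6h$ of the corresponding extremum over its block. So the second expression in (G2), formed with these four blocks, is at most $42h$.

It remains to find a separating block. By (9), (11) and $\gamma=1$,
$$t-3rL\le K_i^++K_j^+\le t+h.$$
If $K_i^+\ge T/3$, then $V_i(x)-V_i(z_i)$ and $V_j(z_j)-V_j(x)$ both exceed $T/4$. Otherwise $K_j^+\ge T/3$, and then $V_j(x)-V_j(y_j)$ and $V_i(y_i)-V_i(x)$ both exceed $T/4$. In both cases, (G1) shows that some block separates the blocks of $z_i,z_j$ from those of $y_i,y_j$. So (G2) forces $V_i+V_j=0$.

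**Step 3: there are an index $i$ and a regular index $k$ with $V_i=-\lambda V_k$ and $\lambda>1$.** A regular index exists. Otherwise $d=2$, and Step 2 would make the potentials balanced. Choose a regular $k$ such that all regular potentials are $\lambda_lV_k$ with $\lambda_l\ge1$.

Since $\gamma=1$, Lemma 3.2 (i) shows that some index is irregular. Suppose that there is only one, say $i$. By Lemma 3.2, $V_i=-\lambda V_k$ with $\lambda\ge1$. The value $\lambda=1$ would make the potentials balanced.

If there are two irregular indices, their potentials are opposite. Since the potentials are not balanced, these two must be $\pm\lambda V_k$ with $\lambda>1$.

**Step 4: the walker $Z^{(i)}$ is unlikely to be at $x$.** Assume that $x\le0$; the other case is symmetric. Let $z'<x<z$ be the sites closest to $x$ at which $V_k\ge V_k(x)+t-3L$. By (11), $V_k\ge V_k(x)-3L$ on $[z',z]$.

By (4) and (G1), $p^{(i)}_l(z,x)\le2e^{h-\lambda(t-3L)}=n^{-\lambda+o(1)}$ for all $l$. Therefore
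$$p_n^{(i)}(0,x)\le n^{-\lambda+o(1)}+P_\omega\big[Z_n^{(i)}=x,\ \tau_i(z)>n\big]. \tag{12}$$
The last term vanishes if $z\le0$.

Let $z>0$. We claim that $a^+:=\min_{[0,z]}V_k\ge V_k(x)+L$. If not, $a^+$ is a floor of $f^+_{k,0}$. It satisfies $a^+\ge V_k(x)-3L>-t$, because $0=V_k(0)<V_k(x)+t-3L$. Also, $\min_{[z',-1]}V_k-V_k(-1)$ is a floor of $f^-_{k,0}$ within $5L$ of $a^+$. This contradicts (G4), and the claim follows.

For fixed $x$ and $z$, the last term of (12), summed over all $n$, is therefore
$$\mu_i(x)R_i(0,z)\le6We^{h-\lambda L}\le e^{-L/2}.$$
There are $O(W^2)$ choices of $(x,z,i,k)$. By (12), the pairs that are not harmless contribute at most $e^{-cT}+CW^2e^{-L/2}$. This is summable over dyadic $T$, which proves Proposition 1.4. $\square$

## 5. Probability of meeting in balanced environments

We now prove Proposition 1.5. The walkers $3,\dots,d$ wait at the bottom $b$ of a common valley. If $V_1=-V_2\ne0$, the first two walkers sit at opposite ends of a slope of height $H$ that contains $b$. They stay there for a time of order $e^H$, and at each time they are both at $b$ with probability of order at least $e^{-H}$. These visits come in clusters, and we show that a cluster has mean size $O(\log T)$.

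### 5.1. Localization in a valley

Let $\phi(u)=-u$ for $|u|\le1$, $\phi(u)=u-2$ for $u\ge1$, and $\phi(u)=u+2$ for $u\le-1$. Fix $\lambda\ge1$ and $a\in\{-1,0\}$, and write $v_u=T^2(a+u)$. A Sinai potential $V$ has *shape $(\lambda,a)$* if $V(v_u)-\lambda T\phi(u)$ stays within $T/100$ of a constant for $|u|\le5$.

In that case, let $z$ be the leftmost minimizer of $V$ on $[v_{-2},v_4]$, and $w$ the leftmost maximizer on $[v_{-4},v_2]$. Put
$$H=V(w)-V(z),\qquad \kappa(V)=\sum_{v_{-2}\le v\le v_4}e^{V(z)-V(v)}+\sum_{v_{-4}\le v\le v_2}e^{V(v)-V(w)} .$$
Then $|z-v_1|$ and $|w-v_{-1}|$ are at most $T^2/50$, and $|H-2\lambda T|\le T/50$.

**Lemma 5.1.** *(i) $\mathsf E[\kappa(V);\,V\text{ has shape }(\lambda,a)]\le C$.*

*(ii) Fix $\kappa\ge1$, and let $T$ be large. Let $V$ have shape $(\lambda,a)$, with $\kappa(V)\le\kappa$. Let $e^T\le n\le e^H/8$ and $n\equiv y-x\pmod2$. The walk in $V$ satisfies*
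$$p_n(x,y)\ge c\,\mu(y)e^{V(z)}\qquad\text{for }w<x,y\le v_3 .$$
*The walk in $-V$, with its own measure $\mu$, satisfies*
$$p_n(x,y)\ge c\,\mu(y)e^{-V(w)}\qquad\text{for }v_{-3}\le x,y\le z .$$

*Proof.* (i) A site of $[v_{-2},v_4]$ at which $V\le V(z)+k$, with $k\le T/4$, is a $(k,T/4)$-bottom. By Lemma 2.2 (i), the expected number of such sites is $O((1+k)^2)$. Multiply by $e^{1-k}$ and sum over $k$. The other sites contribute $O(T^2e^{-T/4})$. The second sum in $\kappa(V)$ is treated in the same way.

(ii) By symmetry, we consider only the walk in $V$. We apply (6) with $I=(w,v_4]$, for which $\mu(I)\le2\kappa e^{-V(z)}$. By (4), the walk started from $z$ leaves $I$ by time $n$ with probability at most $2ne^{-H}\le1/4$.

If $w<x<z$, then by (3) the walk from $x$ leaves $(v_{-2},z)$ through $z$ with probability at least $1/\kappa$. If $z<x\le v_3$, it leaves $(z,v_4)$ through $z$ with probability at least $1/2$.

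In both cases, (3) bounds the mean exit time by $CT^4e^{T/25}$. To see this in the first interval, use the resistance to the left for $v\le v_{-1}$ and to the right for $v>v_{-1}$. In the second interval, always use the resistance to the left.

So $P^x_\omega[\tau(z)\le n/2]\ge1/(3\kappa)$. The same holds for $y$, and (6) gives the result. $\square$

### 5.2. Two walkers in opposite potentials

The site $b$ may be atypical for $V_1$, since $V_1$ and $U$ may be correlated. We therefore need a bound that holds at all sites simultaneously. Its proof uses the fact that changing the sign of the potential exchanges conductances and resistances, as in Krein's duality of strings.

**Lemma 5.2.** *Let $V_1=-V_2\ne0$. With probability $1-O(1/T)$, for all $|x|\le2T^2$,*
$$\sum_{l\le e^{3T}}p_l^{(1)}(x,x)\,p_l^{(2)}(x,x)\le C\mu_1(x)\mu_2(x)\log T .$$

*Proof.* By translation invariance, it suffices to prove this for $x=0$ with probability $1-T^{-3}$. The term $l=0$ causes no difficulty, because $\mu_1(x)\mu_2(x)\ge4$. Put
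$$F_y=\sum_{v=0}^ye^{-V_1(v)},\qquad F^*_y=\sum_{v=0}^ye^{V_1(v)},\qquad F_{-1}=F^*_{-1}=0.$$
Write $q_j(l)=p_l^{(j)}(0,0)/\mu_j(0)$ and $g_j(l)=\sum_{k\le l}q_j(k)$. By (5), for all $y\ge0$ and $l\ge1$,
$$g_1(l)\le F^*_{y-1}+\frac{2l}{F_y},\qquad g_2(l)\le F_{y-1}+\frac{2l}{F^*_y},\qquad q_j(l)\le\frac{4g_j(l)}l .$$
Let $y_0=0$. Let $y_{i+1}$ be the first $y$ at which both $F_y\ge2F_{y_i}$ and $F_y^*\ge2F^*_{y_i}$. Put $l_i=F_{y_i}F^*_{y_i}$, so that $l_0=1$.

*Each interval $[l_i,l_{i+1}]$ contributes at most $96$ to $\sum_lq_1(l)q_2(l)$.* Write $F=F_{y_i}$, $F^*=F^*_{y_i}$ and $y=y_{i+1}$. By minimality of $y$ and symmetry, we may assume that $F_{y-1}<2F$.

- For $FF^*\le l\le FF_y^*$, we have $q_1(l)\le12/F$, while $g_2(FF_y^*)\le4F$.
- For $FF_y^*\le l\le F_yF_y^*$, we have $q_2(l)\le16/F_y^*$, while $g_1(F_yF_y^*)\le3F_y^*$.

Each of the two ranges thus contributes at most $48$.

*Few intervals are needed.* The $y_i$ are stopping times for $V_1$, and $s_i=\log l_i$ increases by at least $\log4$ at each step. Let $s=s_i$ be larger than a suitable constant. Since $\log F+\log F^*=s$, either $V_1(y_i)\le\log F^*-s/2$ or $-V_1(y_i)\le\log F-s/2$. By symmetry, assume the former.

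By Donsker's theorem, the following has conditional probability at least $c$: during the next $\lfloor s^2\rfloor$ steps, $V_1$ stays below $V_1(y_i)+s/4$, and it ends below $V_1(y_i)-2s$. During these steps, the sum $F^*_\cdot$ grows by at most $s^2e^{-s/4}F^*<F^*$. So $y_{i+1}$ comes later, and $\log F_{y_{i+1}}\ge2s-\log F^*$. Hence $s_{i+1}\ge2s_i$.

After a bounded number of steps, each step thus doubles $s_i$ with conditional probability at least $c$. By comparison with a binomial variable, $s_i$ exceeds $3T$ within $C\log T$ steps with probability at least $1-T^{-3}$. $\square$

### 5.3. Proof of Proposition 1.5

We prescribe shapes and a site $b$ as follows.

- If $d=2$, let $V_1$ have shape $(1,0)$, and let $b=0$.
- If $V_1=\lambda U$ with $0<|\lambda|\le1$, we may assume that $\lambda>0$, by exchanging $V_1$ and $V_2$. Let $V_1$ have shape $(1,0)$, and let $V_j$ have shape $(\lambda_j/\lambda,0)$ for $j\ge3$. Let $b$ be their common minimizer $z$.
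- Otherwise, $V_1=0$ or $V_1$ is linearly independent of $U$. Let $V_j$ have shape $(2\lambda_j,-1)$ for $j\ge3$, and let $b$ be their common minimizer. If $V_1\ne0$, let $V_1$ also have shape $(1,0)$.

In each case, Donsker's theorem shows that these requirements hold with probability bounded below. Let $\Delta_T$ be the event that they hold, that $\kappa(V_j)\le\kappa$ for the potentials concerned, and, if $m=0$, that the bound of Lemma 5.2 holds. By Lemma 5.1 (i) and Markov's inequality, $\liminf_T\mathsf P[\Delta_T]>0$ for $\kappa$ large.

Fix $\omega\in\Delta_T$ and $y\in\mathcal D\cap[-T^2/2,T^2/2]^d$, and write $\mathbf b=(b,\dots,b)$. The strong Markov property at the first visit to $\mathbf b$ from time $e^T$ on gives
$$P^y_\omega\Big[\bigcup_{e^T\le n\le e^{3T}}A_n\Big]\ge\frac{\sum_{e^T\le n\le e^{3T}}P^y_\omega[Y_n=\mathbf b]}{\sum_{l\le e^{3T}}P^{\mathbf b}_\omega[Y_l=\mathbf b]} . \tag{13}$$
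Below, $n$ always has the parity of $b-y_1$.

Let $m=2$. For $j\ge3$, the height of $V_j$ is at least $4T-T/50$. Lemma 5.1 (ii) thus gives $p_n^{(j)}(y_j,b)\ge c$ for $e^T\le n\le e^{3T}$. By the local limit theorem for the two SRW, the numerator in (13) is at least $cT$ and the denominator is at most $CT$.

Let $m=0$, and let $H$ be the height of $V_1$. The heights of the $V_j$, $j\ge3$, are at least $H$. We apply Lemma 5.1 (ii) to all the walkers, using its second bound for $Z^{(2)}$. This gives
$$P^y_\omega[Y_n=\mathbf b]\ge c\,\mu_1(b)\mu_2(b)\,e^{-H}\qquad\text{for }e^T\le n\le e^H/8 .$$
The numerator in (13) is therefore at least $c\mu_1(b)\mu_2(b)\ge4c$. For $d=2$ and $y=0$, this is the last assertion of the proposition. By Lemma 5.2, the denominator is at most $C\mu_1(b)\mu_2(b)\log T$. The ratio is at least $c/\log T$, as required. $\square$
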